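\documentclass[leqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\Spin}{\mathrm{Spin}(9)}
\newcommand{\Id}{\mathrm{I}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf A short proof of the formula for the\\
canonical $8$-form on $\Spin$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Castrill\'on L\'opez, Gadea and
Mykytyuk which expresses the canonical $8$-form of a $\Spin$-structure
through its nine local symmetric involutions. Both the invariance and the
non-triviality of their form are deduced from the anticommutation
relations, with no octonions, tables or case distinctions. Their
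conjectured expression in terms of triple products of the involutions is
obtained as a corollary.
\end{abstract}

\section{Introduction and Preliminaries}

Among the groups in Berger's holonomy list, $\Spin$ is the one realized by
the Cayley projective and hyperbolic planes. It acts on their tangent
spaces through its spin module $\Delta_9=\mathbb{R}^{16}$. Brown and Gray
\cite{BroGra} showed that the $\Spin$-invariant elements of
$\Lambda^8(\Delta_9^*)$ form a one-dimensional space. Any non-zero element
of this space, transported by the frames of a $\Spin$-structure on a
$16$-manifold, gives by definition the \emph{canonical $8$-form} of the
structure. This form is thus determined up to a non-zero constant factor.

Integral expressions for it are due to Brown and Gray \cite{BroGra} and to
Berger \cite{Ber}. We are concerned with the algebraic expression found by
Castrill\'on L\'opez, Gadea and Mykytyuk \cite{CGM1}, who also discuss
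earlier attempts. Further expressions were given later by Parton and
Piccinni \cite{ParPic1} and by Kotrbat\'y \cite{Kot}.

Following Friedrich \cite{Fri}, we describe a $\Spin$-structure on an
oriented Riemannian manifold $(M^{16},g)$ by a subbundle
$\nu^9\subset\mathrm{End}(TM)$ having local bases $I_0,\dots,I_8$ with
\begin{equation}\label{eq.cl}
I_i^T=I_i,\qquad I_iI_j+I_jI_i=2\delta_{ij}\,\Id,\qquad i,j=0,\dots,8.
\end{equation}
We call such bases \emph{admissible}. Each of them gives local $2$-forms
$\omega_{ij}=-\omega_{ji}$, defined by $\omega_{ij}(X,Y)=g(X,I_iI_jY)$ for
$i\neq j$ and $\omega_{ii}=0$. Our aim is a simple proof of

\begin{theorem}[{\cite[Th.\ 1.1]{CGM1}}]\label{th.main}
On any $\Spin$-manifold $(M,g,\nu^9)$, the local expression
\[
\Omega^8=\sum_{i,j,i',j'=0}^{8}
\omega_{ij}\wedge\omega_{ij'}\wedge\omega_{i'j}\wedge\omega_{i'j'}
\]
defines a global form, and this is the canonical $8$-form.
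\end{theorem}

One has to show that the sum is invariant, non-zero and independent of the
admissible basis. In \cite{CGM1}, invariance is proved by sorting the terms
according to the position of their indices. Non-triviality is proved there
through four lemmas, which use automorphisms and the multiplication table
of the octonions to evaluate each type of term.

The invariance is by now well understood. Parton and Piccinni
\cite{ParPic1} regard $(\omega_{ij})$ as a matrix and take the fourth
coefficient $\tau_4$ of its characteristic polynomial, and
$\Omega^8=-4\tau_4$ by \cite{CGM2} (see also \cite[\S3]{ParPic2}). We
borrow their point of view, with a trace in place of $\tau_4$. The same
trace occurs, in Grassmann variables, in Barrio, Helling and Polhemus
\cite[(4.1)]{BHP}.

The real difficulty is non-triviality, which in \cite{ParPic1} rests on a
computation with the coordinate expressions of the forms $\omega_{ij}$. Our
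contribution is to this step. On an eigenspace of $I_8$, and for orthogonal
$X,Y$, we factor the matrix $(\omega_{ij}(X,Y))_{i,j\leqslant7}$ as
$A(X)^TA(Y)$. The sum over $i,j,i',j'$ then never has to be expanded. It
becomes a trace, and the $8!$ terms produced by the exterior product turn
out to be all equal.

The closest earlier argument is Kotrbat\'y's \cite[\S5]{Kot}. He uses
anticommutation of octonion multiplications to identify a product of eight
octonion-valued $1$-forms with $8!$ times a determinant. His $8$-form is,
however, constructed independently of the sum above, so its non-triviality
does not yield Theorem~\ref{th.main}. The relations \eqref{eq.hur} below
are the matrix equations of Hurwitz \cite{Hur}, and passing to them from
\eqref{eq.cl} is an elementary form of triality. We also use, and reprove,
the classical fact that seven anticommuting orthogonal complex structures
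on $\mathbb{R}^8$ have product $\pm\Id$.

In \S2.1 we describe the changes of admissible basis, in \S2.2 we prove the
theorem, and in \S2.3 we derive the formula conjectured in
\cite[\S2.3]{CGM1}. The only result taken for granted is that of Brown and
Gray, which underlies the definition of the canonical form, as it does
in~\cite{CGM1}.

\section{The canonical $8$-form as a trace}

\subsection{The action of $\Spin$ on the nine involutions}

Fix operators $I_0,\dots,I_8$ satisfying \eqref{eq.cl} on the Euclidean
space $\Delta_9$, and let $V^9$ be their span. Denote the associated
$2$-forms by $\varpi_{ij}$ and their $9\times9$ matrix by $\varpi$. For all
$i,j$ we have
\begin{equation}\label{eq.gram}
\varpi_{ij}(X,Y)=\langle I_iX,I_jY\rangle-\delta_{ij}\langle X,Y\rangle .
\end{equation}
If $I'_i=\sum_k m_{ik}I_k$ is another admissible basis of $V^9$, then
\eqref{eq.cl} gives $mm^T=\Id$. By \eqref{eq.gram}, its matrix of
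$2$-forms is
\begin{equation}\label{eq.conj}
\varpi'=m\,\varpi\,m^{-1}.
\end{equation}

The group $\Spin\subset\mathrm{SO}(16)$ consists of the products of an even
number of operators $v=\sum_k v_kI_k$ with $\sum_k v_k^2=1$. Each $v$ is an
orthogonal involution, and $vI_iv=2v_iv-I_i\in V^9$. Hence for $s\in\Spin$
the operators $s^{-1}I_is$ form an admissible basis of $V^9$, whose matrix
of $2$-forms is $s^*\varpi$.

\subsection{Proof of Theorem \ref{th.main}}

Let $\Omega^8_0$ be the form on $\Delta_9$ given by the sum in the
statement. Since $2$-forms commute and $\varpi$ is skew-symmetric,
\[
\Omega^8_0=\sum_{i,j,i',j'}
\varpi_{ij}\wedge\varpi_{ji'}\wedge\varpi_{i'j'}\wedge\varpi_{j'i}
=\tr\varpi^4 .
\]

\emph{Invariance.} By \eqref{eq.conj}, this trace is the same for all
admissible bases. Taking the basis $s^{-1}I_is$, we get
$s^*\Omega^8_0=\Omega^8_0$ for every $s\in\Spin$.

\medskip

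\emph{Non-triviality.} Let $V=\ker(I_8+\Id)$, so that
$V^\perp=\ker(I_8-\Id)$. The operators $I_0,\dots,I_7$ interchange $V$ and
$V^\perp$. Hence both spaces have dimension $8$, and $\varpi_{i8}|V=0$. Let
$X_0,\dots,X_7$ be any orthonormal basis of $V$.

For $X\in V$, the vectors $I_0X,\dots,I_7X\in V^\perp$ are orthogonal and
of length $|X|$, by \eqref{eq.gram} with $Y=X$. Let $A(X)$ be the
$8\times8$ matrix whose columns are their coordinates in the orthonormal
basis $I_0X_0,\dots,I_7X_0$ of $V^\perp$. Then $A(X)^TA(X)=|X|^2\,\Id$ and,
because $A(X)$ is square, also $A(X)A(X)^T=|X|^2\,\Id$. So the matrices
$A_a=A(X_a)$ are orthogonal, $A_0=\Id$, and the choice $X=X_a+X_b$ gives
\begin{equation}\label{eq.hur}
A_a^TA_b=-A_b^TA_a,\qquad A_aA_b^T=-A_bA_a^T,\qquad a\neq b.
\end{equation}

By \eqref{eq.gram}, $\varpi_{ij}(X_a,X_b)=(A_a^TA_b)_{ij}$ for $a\neq b$
and $i,j\leqslant7$. The definition of the exterior product therefore gives
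\[
\Omega^8_0(X_0,\dots,X_7)=\frac1{2^4}\sum_{\tau\in S_8}\varepsilon(\tau)
\tr\bigl(A_{\tau(0)}^TA_{\tau(1)}\cdots A_{\tau(6)}^TA_{\tau(7)}\bigr).
\]
Exchanging two neighbouring indices reverses the sign $\varepsilon(\tau)$
and, by \eqref{eq.hur}, also the sign of the matrix product. Thus all the
terms are equal, and
\begin{equation}\label{eq.P}
\Omega^8_0(X_0,\dots,X_7)=\frac{8!}{2^4}\tr P,\qquad
P=A_0^TA_1A_2^TA_3A_4^TA_5A_6^TA_7 .
\end{equation}

We claim that $P=\pm\Id$. As $A_0=\Id$, the relations \eqref{eq.hur} say
that $A_1,\dots,A_7$ are skew-symmetric and anticommute. Hence the
orthogonal matrix $P=-A_1\cdots A_7$ commutes with every $A_a$, and
$P^T=(-1)^{7+21}P=P$. So $P$ has a unit eigenvector $w\in\mathbb{R}^8$,
with eigenvalue $\pm1$. The eight vectors $A_0w,\dots,A_7w$ lie in the same
eigenspace and are orthonormal by \eqref{eq.hur}, which proves the claim.
Consequently
\begin{equation}\label{eq.value}
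\Omega^8_0(X_0,\dots,X_7)=\pm\,8!/2\neq0 .
\end{equation}

\emph{Global definition.} A frame of the $\Spin$-structure at $p\in M$
identifies $T_pM$ with $\Delta_9$, and any admissible basis of $\nu^9_p$
with an admissible basis of $V^9$. By \eqref{eq.conj}, it identifies
$\Omega^8_p$ with $\Omega^8_0$, whichever basis is used. So the local
expressions agree, and they define the form induced on $M$ by the non-zero
invariant form $\Omega^8_0$. \qed

\begin{remark}
The value \eqref{eq.value} agrees with the number $-14\cdot1440=-8!/2$
found in \cite[\S2.2]{CGM1} for a particular basis of $V$. The sign depends
only on the orientation of the basis.
\end{remark}

\subsection{A Corollary to Theorem \ref{th.main}}

Put $\sigma_{ijk}(X,Y)=g(X,I_iI_jI_kY)$ for distinct $i,j,k$, and
$\sigma_{ijk}=0$ otherwise. The following formula is stated as a conjecture
in \cite[\S2.3]{CGM1}.

\begin{corollary}
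The form $\Omega^8$ of Theorem~\ref{th.main} satisfies
\[
\Omega^8=\frac14\sum_{i,j,i',j',k,l=0}^{8}
\sigma_{ijk}\wedge\sigma_{ijl}\wedge\sigma_{i'j'k}\wedge\sigma_{i'j'l}.
\]
\end{corollary}

\begin{proof}
We work on $\Delta_9$. The right-hand side is $\frac14\tr S^2$, where
$S_{kl}=\sum_{i,j}\sigma_{ijk}\wedge\sigma_{ijl}$. For all $i,j,k$,
distinct or not, $\sigma_{ijk}$ is the skew-symmetric part of the bilinear
form $\langle X,I_iI_jI_kY\rangle$. A change of admissible basis thus
replaces $S$ by $mSm^{-1}$. So $\tr S^2$ is $\Spin$-invariant, hence a
multiple of $\Omega^8_0$, and by \eqref{eq.value} it suffices to compare
the two forms on $V$.

On $V$ we have $\sigma_{ijk}=0$ and $\sigma_{ij8}=-\varpi_{ij}$ for
$i,j,k\leqslant7$. Therefore, on $V$,
\[
S_{kl}=-2(\varpi^2)_{kl},\quad S_{k8}=S_{8k}=0\quad(k,l\leqslant7),
\qquad S_{88}=-\tr\varpi^2 .
\]
The argument leading to \eqref{eq.P} gives
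$(\tr\varpi^2)(X_0,\dots,X_3)=-6\tr(A_1A_2A_3)$. This is zero, because
conjugation by $A_4$ changes the sign of $A_1A_2A_3$. As the orthonormal
basis of $V$ was arbitrary, $S_{88}|V=0$. Hence $\tr S^2=4\tr\varpi^4$
on~$V$.
\end{proof}

\begin{remark}
The corollary can also be deduced from the Fierz identity
\cite[(A.4)]{BHP}, which in the present notation reads $S=-2\varpi^2$ on
all of $\Delta_9$.
\end{remark}

\end{document}
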